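# Weak-field destruction of Néel order and Arrhenius dynamics in diluted Ising antiferromagnets near the percolation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** The diluted Ising antiferromagnet in a uniform field $H$ is studied rigorously on the simple cubic lattice and on the body-centred lattice of Fe$_x$Zn$_{1-x}$F$_2$. Every non-zero field is shown to make the system paramagnetic at all temperatures in an interval of concentrations above the percolation threshold $x_p$, with a correlation length bounded uniformly in $T$. The critical field therefore vanishes at $x_p$, at least as fast as $1/|\ln(x-x_p)|$. A second bound, in terms of the critical percolation clusters, gives a power of $x-x_p$. The power law is unconditional for bond dilution of the cubic lattice, and for site dilution it requires power-law decay of the critical cluster radius distribution. In the paramagnetic region the relaxation time lies between two pure Arrhenius laws for fields up to the exchange energy.

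## I. INTRODUCTION

In a uniform field, Fe$_x$Zn$_{1-x}$F$_2$ realizes the random-field Ising model [1]. Its antiferromagnetic order becomes fragile near $x_p\approx0.25$, and at $x=0.31$ it gives way to glassy behaviour above about 1.5 T [2,3]. Jonason, Nordblad and Montenegro [3] mapped the static and dynamic phase diagram at this concentration. They fitted the zero-field slowing down to a pure Arrhenius law and found that the irreversibility line in a field depends on the observation time. Data for other concentrations are collected in Ref. [4].

The scaling theory of Aharony, Harris and Meir [5] suggests a field scale $|x-x_p|^{(\beta_p+\gamma_p)/2}$, where $\beta_p$ and $\gamma_p$ are percolation exponents. Much less has been proved. The inequality of Ding, Song and Sun [6] gives a paramagnet whenever the zero-field system is one, and local uniqueness criteria [7] reach $T\to0$ in fields comparable to the exchange. The spin glass susceptibility is bounded by the staggered one [8], but this does not say where either is finite. On the undiluted cubic lattice, weak uniform or random fields preserve the order [9]. We know of no earlier proof that an arbitrarily weak field removes the three-dimensional ordered phase at some $x>x_p$.

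In this paper we prove this, bound the critical field, and deduce Arrhenius dynamics. The proof uses the comparison method of Aizenman and Grimmett [10]. Its physical content is the Imry-Ma mechanism [11] acting on the singly connected sites of the percolating cluster [12].

## II. MODEL

The sites form $\mathbb Z^3$. The neighbour vectors are $\pm e_1,\pm e_2,\pm e_3$ for the simple cubic lattice. Adding $\pm(1,1,1)$ gives the body-centred lattice in primitive coordinates. Distances are in the maximum norm, and $B_r(v)$ is the ball of radius $r$ about $v$.

The *elements* are the sites (site dilution) or the bonds (bond dilution). Each is present independently with probability $x$, which defines a graph $G$. With $\epsilon_v=(-1)^{v_1+v_2+v_3}$ and $\sigma_v=\epsilon_vS_v=\pm1$, the Hamiltonian on $G$ is

$$\mathcal H=J\sum_{uv}S_uS_v-H\sum_vS_v=-J\sum_{uv}\sigma_u\sigma_v-H\sum_v\epsilon_v\sigma_v ,\tag{1}$$

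where $J,H>0$ and $k_B=1$. The variables $\sigma$ obey the FKG inequalities.

Fix the spins outside $B_n(0)$ in one of the two Néel states, $\sigma=\pm1$, and put

$$m_n=\big[\langle\sigma_0\rangle_n^+-\langle\sigma_0\rangle_n^-\big].$$

The brackets denote the disorder average, with $\sigma=0$ on vacancies. The critical field $H_c(x)$ is the supremum of the fields for which $\lim m_n>0$ at some $T>0$.

Let $\pi(r)$ be the probability, at $x=x_p$, that a present site is connected to distance $r$, and let $\bar\pi(R)=R^{-1}\sum_{r=0}^{R-1}\pi(r)$. Positive constants $c,C$ may change from line to line. They depend only on the lattice and the type of dilution.

## III. RESULTS AND DISCUSSION

**Theorem 1.** *For every $H>0$ there are $\Delta,A,\xi>0$, independent of $T$, such that*

$$m_n\le Ae^{-n/\xi}\qquad\text{for all }T>0\text{ and }x_p\le x\le x_p+\Delta .\tag{2}$$

*(i) One may take $\Delta=c\,e^{-CJ/H}$.*

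*(ii) If $H\le J/2$ and $\bar\pi(R)\le c(H/J)^2$, one may take $\Delta=c(H/J)^2R^{-3}$.*

By FKG, Eq. (2) implies that the Gibbs state is almost surely unique. Also $0\le\langle\sigma_0;\sigma_y\rangle\le\langle\sigma_0\rangle^+_n-\langle\sigma_0\rangle^-_n$ for $|y|>n$. The spin glass susceptibility $\sum_y[\langle\sigma_0;\sigma_y\rangle^2]$ is therefore bounded uniformly in $T$.

For $x$ slightly above $x_p$, part (i) gives, on both lattices and for both types of dilution,

$$H_c(x)\le \frac{CJ}{|\ln(x-x_p)|}.\tag{3}$$

If $\pi(r)\le Cr^{-\mu}$ with $0<\mu<1$, we can take $R$ of order $(J/H)^{2/\mu}$ in (ii), and use (i) for $H>J/2$. Then

$$H_c(x)\le CJ\,(x-x_p)^{\mu/(2\mu+6)}.\tag{4}$$

Feng [13] has proved that $\pi(r)\le Cr^{-\mu}$ for some $\mu>0$ in critical bond percolation on $\mathbb Z^d$, $d\ge3$. Thus Eq. (4) holds without hypothesis for the bond-diluted cubic antiferromagnet. For site percolation this decay is the standard scaling behaviour [14], but we do not prove it.

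### A. Links and gates

A *link* is a finite set $X$ of sites of $G$, with two distinct terminals $s,s'\notin X$, such that all $G$-neighbours of $X$ lie in $X\cup\{s,s'\}$. Summing over the spins of $X$ gives a weight $Z_{\sigma_s\sigma_{s'}}$. This amounts to fields on the terminals and a dimensionless coupling

$$K(X)=\frac14\ln\frac{Z_{++}Z_{--}}{Z_{+-}Z_{-+}}\ge0 .$$

Fix $R\ge12$ and $K_0\ge1$. A site $u$ is a *gate* if it belongs to a link such that $X\cup\{s,s'\}\subset B_R(u)$, $K(X)\le K_0$, and every path from $s$ to $s'$ through $X$ visits $u$. At given $H$ and $T$, this depends only on the elements in $B_{R+1}(u)$.

Gates act as additional vacancies. To express this, we work on an even torus much larger than $n$ and $R$. Independently of $G$, choose a set of *marks* with mutual distances greater than $3R$, giving weight $\lambda^k$ to each such set of $k$ sites. We assume $\kappa=\lambda|B_{3R}|\le1/2$. Each mark is *active* independently with probability $\alpha\le\alpha_0=e^{-2K_0}$.

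For a given site $y$, form $G^*$ by deleting from $G$ every active mark that is a gate and lies outside $B_{3R}(0)\cup B_{3R}(y)$. Let $f_y(x,\alpha)$ be the probability that $0$ and $y$ are connected in $G^*$. We claim that for $n>R$

$$m_n\le2\sum_{|y|=n-R}f_y(x,\alpha_0).\tag{5}$$

We use a standard bound for Ising ferromagnets with couplings $K_e$ and arbitrary fields [15]. The difference $\langle\sigma_0\rangle^+-\langle\sigma_0\rangle^-$ is at most twice the probability that $0$ is joined to the boundary when bonds are open independently with probabilities $1-e^{-2K_e}$. Indeed, given all other variables, a Fortuin-Kasteleyn bond is open with at most this probability. The two systems can therefore be coupled from the boundary inwards, and they have the same law inside a surface of closed bonds.

Fix $G$ and the marks. For each mark in $B_{n-R}(0)\setminus B_{3R}(0)$ that is a gate, sum out one associated link. These links, with their terminals, are disjoint subsets of $B_n(0)\setminus\{0\}$. Each link that can be crossed becomes a bond of strength at most $K_0$, and the others produce only fields.

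In the bound above, raise the opening probability to $1-\alpha_0$ on the new bonds and to $1$ on all others. Identify a closed new bond with an active mark. An open path to the boundary then gives a path in $G$ avoiding the corresponding active gates. Stopping it at distance $n-R$ proves Eq. (5).

### B. Comparison with dilution

Fix $y$, write $f=f_y$, and assume $|x-x_p|\le R^{-3}$. When $0$ and $y$ are connected in $G^*$, call any other site *pivotal* if it lies on every connecting path. Call $v$ *clean* if $B_{3R}(v)$ contains no mark. We use the following notation:

- $\Pi_v$ is the probability that $v$ is clean and pivotal, and $\Pi=\sum_v\Pi_v$.
- $\Gamma$ is the mean number of clean pivotal sites that are gates.
- $U$ is the mean number of pivotal sites that are not clean.
- $\Lambda=-\partial f/\partial\alpha$ and $\mathcal E=R^3(\Lambda/\kappa+f)$.

These quantities satisfy

$$\Gamma\le C\mathcal E,\qquad U\le\kappa(2\Pi+C\mathcal E),\qquad \partial f/\partial x\le C(\Pi+\mathcal E).\tag{6}$$

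*First inequality.* By Russo's formula, $\Lambda=\sum_u\Lambda_u$, where $\Lambda_u$ is the probability that $u$ is a mark whose activity decides the connection. Removing the mark at $u$ divides the weight by $\lambda$. Hence, outside the two end balls, $\Lambda_u$ is $\lambda$ times the probability that $u$ is a clean pivotal gate. This gives $\Gamma\le\Lambda/\lambda+CR^3f$.

*Second inequality.* Let $G^v$ be defined like $G^*$, but with the marks in $B_{3R}(v)$ switched off. Given the marks outside this ball, $v$ is clean with probability at least $(1+\lambda)^{-|B_{3R}|}\ge1-\kappa$. Thus $v$ is pivotal in $G^v$ with probability at most $2\Pi_v$. It is pivotal in $G^v$ and not clean with probability at most $2\kappa\Pi_v$.

The ball contains at most eight marks, and switching one off does not lower the weight because $\alpha\le1/2$. Switching them off in turn gives

$$P(0\leftrightarrow y\text{ in }G^v\text{ but not in }G^*)\le2^8\sum_{u\in B_{3R}(v)}\Lambda_u .\tag{7}$$

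Suppose now that $v$ is pivotal in $G^*$ but not in $G^v$. Remove the site $v$, or all its bonds, at a bounded cost in probability. The points $0,y$ remain connected in $G^v$. We check that they are disconnected in the new $G^*$.

Otherwise, a self-avoiding connecting path would avoid $v$, and so would use a previously deleted gate $u$. It would cross the link $X$ of that gate, so $v$ is not a terminal of $X$. Nor is $v$ in $X$, since $v$ lay on a self-avoiding connecting path avoiding $u$. The link is therefore unchanged and $u$ is still deleted, a contradiction.

Equation (7) thus applies to the modified configuration. Summing over $v$ gives $U\le2\kappa\Pi+CR^3\Lambda$.

*Third inequality.* Let $F$ and $F^v$ indicate connection in $G^*$ and $G^v$. For an element $e$ at the site $v$, let subscripts $1,0$ mean that $e$ is set present or absent. Then $\partial f/\partial x$ is the sum over $e$ of the mean of

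$$F_1-F_0\le(F^v_1-F^v_0)+(F^v_0-F_0).$$

The first term is non-zero only if $v$ is pivotal in $G^v$ with $e$ present, or if $v\in\{0,y\}$. Its mean is at most $C\Pi_v$ or $Cf$, respectively. The second term is controlled by Eq. (7). This completes the proof of Eq. (6).

It now suffices to prove, for some $W\ge1$ independent of $T,x,\alpha,y$ and the torus, that

$$\Pi\le W\mathcal E .\tag{8}$$

Indeed, we then have $\partial f/\partial x\le CWR^3(\Lambda/\kappa+f)$. Along a line of slope $dx/d\alpha=\kappa/(CWR^3)$ it follows that $df/d\alpha\le f$. Hence

$$f(x,\alpha_0)\le e\,f(x-2\Delta,0),\qquad\Delta=\frac{\kappa\alpha_0}{2CWR^3}.\tag{9}$$

For $x\le x_p+\Delta$, the right side refers to ordinary percolation at concentration at most $x_p-\Delta$. It decays exponentially in $|y|$ [16], and Eq. (5) gives Eq. (2).

### C. The logarithmic bound

We first describe a local modification. Let $v$ be clean, pivotal and farther than $2R$ from $0$ and $y$. Take a cube $Q\ni v$ whose enlargement $Q^+$ by three layers has diameter at most $R$. Let $\gamma$ be a shortest path from $0$ to $y$ in $G^*$. Let $a$ and $b$ be its first and last sites that are lattice neighbours of $Q$.

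Remove all elements in $Q^+$ except those of $\gamma$ up to $a$ and from $b$ onwards. Then insert a connected set $Y\subset Q$ adjacent to both $a$ and $b$, with all lattice bonds inside $Y$ and between $Y$ and $\{a,b\}$.

A shortest path has no chords. Thus $a$ and $b$ are not joined to each other, and each has exactly one neighbour outside $Y$. So $Y\cup\{a,b\}$ is a link. No mark changes its status as a gate. Without $Y$, the new $G^*$ is a subgraph of the old $G^*\setminus v$, so every connection crosses this link. Two choices of $Y$ are needed.

*A path with a leaf.* Let $Q$ have side 6, and take a shortest path from $a$ to $b$ with non-empty interior in $Q$. It has at most 18 sites, and $9\cdot18<6^3$. Some site of $Q$ is therefore neither on the path nor adjacent to it. Walk from there towards the path inside $Q$. Let $w'$ be the first site adjacent to the path and $w$ the preceding site.

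If $w'$ has one neighbour on the path, attach $w'$ as a leaf. Otherwise it has exactly two, two steps apart, since the path is shortest and the lattice is bipartite. Replace the site between them by $w'$ and attach $w$ as a leaf. In both cases we obtain a chain in which one pivotal site $u$ carries a leaf.

For $H\ge J$, consider the link consisting of $u$, its leaf and its two chain neighbours. If $H\ge2J$, it is always optimal to give a chain neighbour the value $S=+1$. If $J\le H\le2J$, minimize over the other three spins. The energy for $S_u=+1$ exceeds that for $S_u=-1$ by at least

$$-2H+2J+2(2H-2J)\ge0,$$

whatever the terminal spins.

In either case a spin separating the terminals can be fixed. The minimum energy $E$ is then a sum of one function of each terminal spin. Since $e^{-E/T}\le Z\le2^{|X|}e^{-E/T}$, any link with this property obeys

$$K(X)\le|X|\quad\text{at every }T.\tag{10}$$

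*An uncompensated cube.* For $H<J$, put $r=\lceil(2J/H)^{1/3}\rceil$ and use coordinates in which $Q=\{0,\dots,4r+1\}^3$. Obtain $Y$ by omitting the $r^3$ sites whose coordinates are all congruent to $2$ modulo 4, or those whose coordinates are all congruent to $3$. Choose the family on the sublattice opposite to $a$. By reversing all $\sigma$ we may assume $\epsilon_a=+1$.

For $D\subset Y$, let $\partial D$ be the set of bonds from $D$ to $Y\setminus D$. Tile $Q$ by $2\times2\times2$ cells. Each site of $D$ with $\epsilon=-1$ has all three of its cell neighbours in $Y$. Counting these bonds gives

$$\sum_{v\in D}\epsilon_v\ge-|\partial D|/3 .\tag{11}$$

The set $Y$ is a union of intersecting slabs of thickness at least two. Any non-empty proper subset $D$ therefore splits some $2\times2\times2$ block of $Y$, so $|\partial D|\ge3$. For $D=Y$ we have $H\sum_D\epsilon_v=Hr^3\ge2J$. Hence every non-empty $D$ satisfies

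$$J|\partial D|+H\sum_{v\in D}\epsilon_v\ge2J .$$

Take any state in which the set $D$ of minus spins of $Y$ is non-empty, and make all of $Y\cup\{a,b\}$ plus. The energy inside $Y$ drops by at least $4J$, and the bonds from $Y$ to $a,b$ become satisfied. The fields and outer bonds of $a$ and $b$ cost at most $2(J-H)+2(J+H)=4J$. Thus $Y$ may be fixed to plus for all terminal values, and Eq. (10) holds again.

Take $R=12$ for $H\ge J$ and $R=4r+8$ otherwise, with $K_0=|B_R|$. The modification produces a pivotal gate in $B_R(v)$ and changes at most $CR^3$ elements. Consequently, for a constant $C_1$,

$$\Gamma+U\ge e^{-C_1R^3}(\Pi-CR^3f).$$

With $\kappa=e^{-C_1R^3}/4$, Eq. (6) gives Eq. (8) with $W=e^{CR^3}$. Since $R^3\le C(1+J/H)$, Eq. (9) proves part (i).

### D. The power-law bound

Uncompensated cubes are exponentially rare. We now show that ordinary strings of about $(J/H)^2$ pivotal sites already contain gates.

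**Lemma.** *Let $H\le J/2$. Suppose that $k$ sites of a link lie on one sublattice and each separates the terminals. Attach a leaf to each independently with probability $x$. Then, at every $T$,*

$$P(K>8)\le\frac{CJ}{H\sqrt k}.$$

*Proof.* A terminal has at most eight bonds, so $K\le8J/T$ and $|\ln(Z_{++}/Z_{--})|\le32J/T$. We may thus assume $T\le J$. Summing out a leaf adds to its parent a dimensionless field of magnitude

$$\eta=\frac12\ln\frac{\cosh((J+H)/T)}{\cosh((J-H)/T)}\ge\frac HT\tanh\frac12 .$$

All these fields have the same sign, which we take to be positive.

At a separating site $u$ we can write $Z_{ij}=\sum_{\sigma_u}L(i,\sigma_u)L'(\sigma_u,j)$ with positive factors. Keeping only the diagonal terms in $Z_{+-}Z_{-+}$ gives

$$e^{-4K}\ge\tfrac12\big(1+\langle\sigma_u\rangle_{++}\langle\sigma_u\rangle_{--}\big).$$

Together with FKG, $K>8$ therefore forces $\langle\sigma_u\rangle_{++}>1/2$ and $\langle\sigma_u\rangle_{--}<-1/2$.

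Suppose two leaf sets $\zeta\subset\zeta'$ both have $K>8$, and raise the fields continuously from $\zeta$ to $\zeta'$. By FKG, the first inequality is inherited from $\zeta$ and the second from $\zeta'$, so both hold throughout. Hence $\ln(Z_{++}/Z_{--})$ increases by at least $\eta|\zeta'\setminus\zeta|$. It follows that $|\zeta'\setminus\zeta|\le140J/H$.

Now use the Erdős-Lubell counting argument [17]. Add the $k$ leaves in random order. At most $140J/H+1$ of the resulting nested sets have $K>8$, and the set of size $j$ is uniform among sets of that size. Each binomial probability is at most $C/\sqrt k$, which proves the lemma. ∎

*Places for leaves.* Fix a sublattice and a neighbour vector $e$. A pivotal site $u$ on this sublattice has a *slot* if $w=u+e\notin\{0,y\}$ and $w$ is cut off from all sites except possibly $u$. That is, its other neighbours are vacant, or its other bonds are absent. The *switch* of the slot is the site $w$, or the bond $uw$.

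The path-with-a-leaf modification changes a bounded number of elements, and there are at most 16 choices of sublattice and $e$. For one of these choices, the mean number of pivotal sites with a slot is at least

$$4q\Pi-CR^3f,\tag{12}$$

where $q>0$ depends only on the lattice and the type of dilution.

*Distances between pivotal sites.* Here we adapt Menshikov's argument [16]. The pivotal sites occur in a definite order from $0$ to $y$. For a pivotal $v$, let $\mathcal C$ be the component of $0$ in $G^*\setminus v$. The *bead* of $v$ consists of the sites reached from $v$ without entering $\mathcal C$ or visiting the next pivotal site ($y$, if $v$ is last). Let $\rho(v)$ be the least integer $\rho\ge2$ such that the bead lies in $B_{\rho-1}(v)$. Then

$$P(v\text{ clean and pivotal},\ \rho(v)>r)\le C\pi(r)\Pi_v,\qquad 0\le r\le R.\tag{13}$$

This is trivial for $r\le1$. Otherwise, the bead contains a site $z$ at distance at least $r$ from $v$. A single site separating $v$ from $\{z,y\}$ would be $y$ or a later pivotal site, which the definition of the bead excludes. By Menger's theorem there are paths from $v$ to $y$ and to distance $r$ that avoid $\mathcal C$ and meet only at $v$.

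Condition on the marks and their activities, on the elements outside $B_R(v)$, on $\mathcal C$, and on $v$ being joined to $\mathcal C$. For clean $v$ this fixes all deleted gates, and the undetermined elements remain independent. The van den Berg-Kesten inequality [18] bounds the probability of two disjoint connections by the product of their probabilities. This gives Eq. (13) with $\pi$ evaluated at $x$. Replacing $x$ by $x_p$ costs a bounded factor, because $x\le x_p+R^{-3}$.

*Counting gates.* Put $N=\lceil C_2(J/H)^2\rceil$, with $C_2$ so large that $qN\ge2$ and the bound in the lemma is at most $1/2$ for $k\ge qN$. Take $K_0=8$ and $\kappa=c/N$. The hypothesis of part (ii) gives $\bar\pi(R)\le c/N$. In particular $R\ge\max(N,12)$, since $\bar\pi(R)\ge1/R$.

Divide the pivotal sites into consecutive groups of $N$, discarding an incomplete last group. Call a group *regular* if all its sites are clean and their values of $\rho$ sum to at most $R/2$. By Eq. (13), the sum of $\min(\rho,R)$ over clean pivotal sites has mean at most $CR\bar\pi(R)\Pi$. The mean number of pivotal sites outside regular groups is therefore at most

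$$Nf+NU+CN\bar\pi(R)\Pi\le q\Pi+C\mathcal E ,$$

where we used Eq. (6) and chose $c$ small.

Call a regular group *rich* if at least $qN$ of its $N-2$ inner sites have slots. The other regular groups contain on average at most $(qN+2)\Pi/N\le2q\Pi$ slots in total. By Eq. (12), the mean number $\mathcal N$ of rich groups obeys

$$N\mathcal N\ge q\Pi-C\mathcal E .\tag{14}$$

For a rich group $u_1,\dots,u_N$, take the union of the beads of $u_1,\dots,u_{N-1}$ and remove $u_1$. This is a link with terminals $u_1,u_N$, contained with them in $B_{R/2}(u_1)$. Every inner $u_i$ separates its terminals.

Changing the switches of the inner slots only adds or removes leaves. It alters neither the deleted gates, nor the pivotal sites, nor the values of $\rho$. It also leaves the set of slots unchanged, because the sublattice and $e$ are fixed. Given everything else, these switches are thus independent, each present with probability $x$.

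By the lemma, all inner sites are gates with conditional probability at least $1/2$. Hence $\Gamma\ge(N-2)\mathcal N/2$. Equations (6) and (14) now give Eq. (8) with $W=C$, and Eq. (9) gives $\Delta=c/(NR^3)$. This proves part (ii). ∎

### E. Slowing down of the dynamics

Let each spin be resampled from its conditional equilibrium law at rate $1/\tau_0$. Start from the two Néel states and define

$$\Phi(t)=\big[\langle\sigma_0(t)\rangle_+-\langle\sigma_0(t)\rangle_-\big].$$

The dynamics preserves the ordering of $\sigma$-configurations. Thus $\Phi$ is non-increasing, and it bounds the difference in magnetization per site between any two preparations after a waiting time $t$. This includes field cooling and zero-field cooling. Let $\tau_\delta$ be the first time at which $\Phi\le\delta$.

**Theorem 2.** *Let $0<H\le J$ and let $x$ be as in Theorem 1. Then $\tau_\delta$ is finite at every $T>0$. For small $\delta$,*

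$$cJ|\ln\delta|^{2/3}\le T\ln(\tau_\delta/\tau_0)\le C_HJ|\ln\delta|^2 ,\tag{15}$$

*where $C_H$ is independent of $T$ and $\delta$. The upper bound holds for all $T\le J$, and the lower bound holds below a temperature depending on $\delta$.*

*Proof.* For $T\le J$, the canonical-path estimate [19] bounds the spectral gap in $B_n(0)$ below by $g_n=\tau_0^{-1}e^{-Cn^2J/T}$, for any dilution and boundary spins. Every state has equilibrium probability at least $e^{-Cn^3J/T}$. Comparison with the dynamics having frozen plus and minus boundaries gives

$$\Phi(t)\le m_n+2e^{Cn^3J/T}e^{-g_nt}.$$

By Eq. (2), we can choose $n$ of order $|\ln\delta|$ so that the right side is at most $\delta$ at $t=\tau_0e^{C'n^2J/T}$. For $T>J$ the same argument applies with $J/T$ replaced by 1.

For the lower bound, the origin lies in an isolated complete cube of even side $k$ with probability at least $e^{-Ck^3}$. The counting in Eq. (11) applies to this cube. A state with minus set $D$ therefore lies at least $4J|\partial D|/3$ above the two degenerate Néel states. To pass between them, the system must visit a state with $|D|=k^3/2$, where $|\partial D|\ge k^2$ [20].

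Each Néel state has equilibrium probability at least $2^{-k^3}$. By comparison with the stationary process, such a visit occurs before time $t$ with probability at most

$$4^{k^3}(1+k^3t/\tau_0)\,e^{-4Jk^2/(3T)} .$$

The probability of being in neither Néel state at time $t$ is at most $4^{k^3}e^{-4J/(3T)}$. At $t=\tau_0e^{Jk^2/T}$, both probabilities vanish as $T\to0$. Hence $\Phi(t)\ge e^{-Ck^3}$ at low $T$. Taking the largest even $k$ with $e^{-Ck^3}>\delta$ completes the proof. ∎

Reference [3] tested critical, activated and generalized Arrhenius forms against zero-field data. In the field region of Theorem 2, Eq. (15) decides between these forms for the model. There is no divergence at positive temperature, and a law $\ln(\tau_\delta/\tau_0)\propto T^{-b}$ can hold only with $b=1$. The activation energy grows without bound as the resolution $\delta$ is refined, so no single barrier describes the whole relaxation. Equation (1) contains no frustrated exchange, so none is needed for this slowing down.

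## IV. CONCLUSIONS

Any non-zero uniform field moves the ordering threshold of the three-dimensional diluted Ising antiferromagnet strictly above $x_p$. The critical field obeys the logarithmic bound (3), in particular on the site-diluted lattice of Fe$_x$Zn$_{1-x}$F$_2$. It obeys the power law (4) for bond dilution of the cubic lattice, and for site dilution provided that $\pi(r)$ decays as a power. The state that replaces the ordered one is a paramagnet at all temperatures, and for $H\le J$ its freezing is of Arrhenius type.

The exponent in Eq. (4) is not expected to be sharp. Accepted percolation exponents [14] give about $0.07$, whereas scaling [5] suggests about $1.1$. The constants have not been evaluated, so the theorems do not locate the measured boundary at $x=0.31$. The zero-field dynamics is also outside their scope.
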